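\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tld}{\widetilde}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\res}{\mathsf{res}}
\newcommand{\Fa}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{C}}

\begin{document}

\title{Lattice paths and Bruhat order on symmetric cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanusa and Jones state that Bruhat order on the quotients $\tld C/C$,
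$\tld B/B$, $\tld B/D$ and $\tld D/D$ is a modified containment order on
symmetric core partitions. We reduce the case $\tld C/C$ to a two-line lemma
about lattice paths. In each of the other three types, we show that one
implication of the stated theorem is false. We supply the missing conditions,
and use the same lemma to prove the corrected equivalence in all four types.
\end{abstract}

\maketitle

\section{Introduction}

The minimal length representatives for the cosets of a finite Weyl group $W$ in
its affine Weyl group $\tld W$ index the Schubert varieties of an affine
Grassmannian, and Bruhat order records the inclusions among these varieties. In
type $\tld A$, the representatives correspond to core partitions, and Lascoux
\cite{Las} showed that Bruhat order becomes containment of diagrams; see
\cite{Ros} for a detailed account. Billey and Mitchell \cite{BM} asked for a
similar description in other types.

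Hanusa and Jones \cite{HJ} attach a symmetric $(2n)$-core $\Fc(w)$ to each
representative $w$ in types $\tld C/C$, $\tld B/B$, $\tld B/D$ and $\tld D/D$.
Their answer to the question is \cite[Theorem 5.11]{HJ}, which asserts that
$x\le w$ if and only if $\Fc(w)\unrhd\Fc(x)$, where $\unrhd$ is a modification
of containment. The argument relies on a rule for the action of the generators
\cite[Theorem 5.8]{HJ}, in which the residue of a box may depend on the
partition, and which is verified by a case analysis.

The purpose of this paper is to give a short proof that needs no such rule.
The theorem cannot be proved exactly as printed, because its ``if'' direction
fails in each of the types $\tld B/B$, $\tld B/D$ and $\tld D/D$
(Proposition~\ref{p:false}). We prove the rest of it, namely the equivalence in
type $\tld C/C$ and the ``only if'' direction in every type
(Corollary~\ref{c:HJ}). Both follow from Theorem~\ref{t:main}, which gives a
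necessary and sufficient condition for $x\le w$ in all four types.

Like Hanusa and Jones, we use Lascoux's induction on length. Two things
simplify the inductive step. First, we express the order by inequalities
between lattice paths. A generator affects the inequalities of only one
residue, and at the moment when it is applied, these follow from their
neighbors. This already settles type $\tld C/C$. Second, we never compute the
action on cores of the extra generator at a fork of the Coxeter graph. The
symmetry of the fork conjugates it to an ordinary generator.

The conditions that we add have well-known relatives. Our parity condition is
an affine version of Proctor's condition for finite type $D$ \cite{Pro}, in the
form used for orthogonal Grassmannians by Buch, Kresch and Tamvakis \cite{BKT}.
Our spin condition consists of inequalities for the half-spin weights, of the
kind studied by Kottwitz and Rapoport \cite{KR} and by Stembridge \cite{Ste}.
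Haines and Ng\^o \cite{HN} observed that Bruhat order in type $\tld B$ is not
inherited from type $\tld A$. Schremmer \cite{Sch} describes Bruhat order on
every affine Weyl group using the quantum Bruhat graph, and Ishii \cite{Ish}
gives tableau criteria for the related semi-infinite order. We use none of
these results, and we have not found the counterexamples or the corrected
statement for cores in the literature.

Sections~\ref{s:groups}--\ref{s:lattice} introduce the groups and the paths.
Section~\ref{s:cores} contains the theorem, the induction and the
counterexamples. The arguments that are needed only at a fork are collected in
Section~\ref{s:proofs}, and Section~\ref{s:future} poses two questions.
Throughout, $\tld W/W$ denotes the set of minimal length coset representatives,
and results of \cite{HJ} are numbered as in the arXiv version.

\section{George groups and mirrored permutations}\label{s:groups}

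\subsection{Definitions}

It is convenient to let the groups act on half-integers.

\begin{definition}
A {\bf mirrored permutation} is a bijection $w$ of $\Z+\half$ such that
$w(-p)=-w(p)$ and $w(p+2n)=w(p)+2n$ for all $p$. The {\bf residue}
$\res(c)\in\{0,\dots,n\}$ of an integer $c$ is its distance from $2n\Z$. For
$0\le i\le n$, let $t_i$ be the mirrored permutation that exchanges $c-\half$
with $c+\half$ for every $c$ of residue $i$.
\end{definition}

The increasing relabeling $k(2n+1)+j\mapsto 2nk+j-\half$, for $1\le j\le 2n$,
turns the mirrored $\Z$-permutations of \cite{HJ} into ours.

Each type has a set $F\subseteq\{0,n\}$ of {\bf forks}, shown in
Table~\ref{t:types}. Put
\[
s_i=t_i \text{ if } i\notin F,\qquad
s_0=t_0t_1t_0 \text{ if } 0\in F,\qquad
s_n=t_nt_{n-1}t_n \text{ if } n\in F.
\]
These are the Coxeter generators of $\tld W$, and $W=\langle s_1,\dots,s_n\rangle$.
Thus every generator has the form
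\begin{equation}\label{e:gen}
s=\tau t_i\tau,\qquad\text{where } i\notin F \text{ and }
\tau\in\{e\}\cup\{t_f:f\in F\}.
\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|}
\hline
Type & Rank & $F$ & Conditions for Bruhat order (Definition~\ref{d:order})\\
\hline
$\tld C/C$ & $n\ge2$ & $\emptyset$ & containment\\
$\tld B/B$ & $n\ge3$ & $\{0\}$ & containment and parity\\
$\tld B/D$ & $n\ge3$ & $\{n\}$ & containment and parity\\
$\tld D/D$ & $n\ge4$ & $\{0,n\}$ & containment, parity and spin\\
\hline
\end{tabular}
\medskip
\caption{The four quotients $\tld W/W$}\label{t:types}
\end{table}

We quote only the following standard facts. Part (a) is the usual description
of descents in these groups \cite[Sections 8.4--8.6]{BB}, \cite{EE}. Parts (b)
and (c) hold in every Coxeter group; see \cite{Deo} and
\cite[Proposition 2.2.7]{BB}.

\begin{theorem}\label{t:standard}
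Let $x,w\in\tld W$ and let $s$ be a generator.
\begin{itemize}
\item[(a)] If $s$ exchanges $p$ and $q$, where $p<q$, then $sw<w$ if and only
if $w^{-1}(p)>w^{-1}(q)$.
\item[(b)] If $sw<w$, then $x\le w$ if and only if $\min(x,sx)\le sw$.
\item[(c)] If $w\in\tld W/W$, then either $sw\in\tld W/W$, or else $sw\in wW$
and $sw>w$.
\end{itemize}
\end{theorem}

\section{Abacus diagrams and paths}\label{s:abacus}

\subsection{Definitions}

A {\bf path} is an integer-valued function on an interval of $\Z$ whose
consecutive values differ by $\pm1$. It has a {\bf peak} at $c$ if both
neighboring values are smaller, and a {\bf valley} if both are larger.

\begin{definition}
The {\bf abacus} of a mirrored permutation $w$ is $\Fa(w)=\{w(p):p<0\}$. Its
elements are {\bf beads}, and the other half-integers are {\bf gaps}. The
{\bf profile} of $w$ is the function on $\Z$ given by
\[
h_w(c)=\#\{\text{beads}>c\}+\#\{\text{gaps}<c\}.
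\]
\end{definition}

This is the abacus of \cite{HJ}, translated so that its center is at $0$. The
entry $p$ is a bead exactly when $-p$ is a gap. On each {\bf runner}
$p+2n\Z$, the beads are the entries below some threshold. Hence $h_w$ is
finite, $h_w(-c)=h_w(c)$, and $h_w$ is a path that steps down across each bead
and up across each gap.

\begin{lemma}[Path Lemma]\label{l:path}
Let $\varphi$ and $\psi$ be paths defined at $c-1$, $c$ and $c+1$. If
$\varphi$ has no peak at $c$, or $\psi$ has no valley at $c$, then
$(\psi-\varphi)(c)\ge(\psi-\varphi)(c')$ for some $c'=c\pm1$.
\end{lemma}
\begin{proof}
Choose $c'$ with $\varphi(c')=\varphi(c)+1$ or with $\psi(c')=\psi(c)-1$. The
other path changes by only $1$ between $c$ and $c'$.
\end{proof}

The next lemma is needed only when there is a fork.

\begin{lemma}[Mirror Lemma]\label{l:mirror}
If $m\ge0$ is a multiple of $n$, then $h_w(m+r)-h_w(m-r)$ is a nonnegative,
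weakly increasing function of $r\ge0$.
\end{lemma}
\begin{proof}
The function vanishes at $0$. It can decrease from $r$ to $r+1$ only if
$p=m+r+\half$ and $2m-p$ are both beads. This is impossible because
$w^{-1}(p)+w^{-1}(2m-p)=2m\ge0$.
\end{proof}

\subsection{Action of the generators on profiles}\label{s:action}

Since $\Fa(t_iw)=t_i\Fa(w)$, applying $t_i$ lowers each peak of residue $i$ by
$2$, raises each valley of residue $i$ by $2$, and changes no other value of
the profile. By symmetry there is always a peak or a valley at $0$, so $t_0$
changes $h_w(0)$ by $\pm2$.

Call two mirrored permutations $x$ and $w$ {\bf compatible} if $0\notin F$ or
$h_x(0)\equiv h_w(0)\pmod4$. Any two elements of $\tld W$ are compatible,
because when $0\in F$ every generator involves $t_0$ an even number of times.
Compatibility is preserved when we apply any $t_i$ to both permutations, or
apply $t_i$ with $i\notin F$ to one of them.

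\begin{lemma}\label{l:descent}
Let $w\in\tld W$, and write $s=\tau t_i\tau$ as in \eqref{e:gen}. If $sw<w$,
then $h_{\tau w}$ has no valley of residue $i$. If $sw>w$, then $h_{\tau w}$
has no peak of residue $i$.
\end{lemma}
\begin{proof}
Let $\res(c)=i$. Then $s$ exchanges $p=\tau(c-\half)$ and $q=\tau(c+\half)$,
and $p<q$ because $i\notin F$. A valley at $c$ means that
$w^{-1}(p)<0<w^{-1}(q)$, and a peak means the reverse. Apply
Theorem~\ref{t:standard}(a).
\end{proof}

\section{Root lattice points}\label{s:lattice}

\subsection{Definitions}

This section is used only in type $\tld D/D$ and in the examples. The
{\bf coordinates} $a(w)=(a_1,\dots,a_n)\in\Z^n$ of a mirrored permutation are
defined by requiring that $j-\half+2nl$ be a bead exactly when $l<a_j$. It
follows that $\half-j+2nl$ is a bead exactly when $l\le-a_j$. Thus $t_0$
replaces $a_1$ by $1-a_1$, and $t_n$ negates $a_n$. For $0<i<n$, the
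permutation $t_i$ exchanges $a_i$ and $a_{i+1}$; moreover, $h_w$ has a valley of
residue $i$ if $a_i>a_{i+1}$, and a peak of residue $i$ if $a_i<a_{i+1}$.

For $0\le c\le n$, let $\delta_j(c)$ be $1$ if $j\le c$ and $0$ otherwise, and
set $y^w_j(c)=2a_j-\delta_j(c)$.

\begin{lemma}\label{l:formula}
For $0\le c\le n$ and $k\in\Z$, we have
\[
h_w(c+2nk)=\sum_{j=1}^n\max\big(|y^w_j(c)|,\ |2k+\delta_j(c)|\big).
\]
In particular, $h_w(c)=\sum_j|y^w_j(c)|$.
\end{lemma}
\begin{proof}
The runners through $j-\half$ and $\half-j$ contribute $|a_j-k-\delta_j(c)|$
and $|a_j+k|$, respectively. Now use
$|\alpha|+|\beta|=\max(|\alpha+\beta|,|\alpha-\beta|)$.
\end{proof}

\begin{definition}
The two {\bf spin paths} of $w$ are given, for $0\le c\le n$, by
\[
\sigma^\pm_w(c)=\max\Big\{\sum_j\eps_j\,y^w_j(c)\ :\
\eps\in\{1,-1\}^n,\ \prod_j\eps_j=\pm1\Big\}.
\]
\end{definition}

Thus $\sigma^\pm_w(c)$ is either $h_w(c)$ or $h_w(c)-2\min_j|y^w_j(c)|$. Each
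sum in the definition has the parity of $c$ and changes by $\pm1$ when $c$
does, so these functions are paths. For $c\ne i$, applying $t_i$ permutes the
entries of $y^w(c)$ if $0<i<n$, and negates one entry otherwise. Hence, for
$c\ne i$,
\begin{equation}\label{e:spinaction}
\sigma^\pm_{t_iw}(c)=
\begin{cases}
\sigma^\pm_w(c)&\text{if }0<i<n,\\
\sigma^\mp_w(c)&\text{if }i\in\{0,n\}.
\end{cases}
\end{equation}
Modulo $4$, each sum is congruent to $h_w(0)$ when $c=0$, and to
$h_w(0)-\sum_j\eps_j$ when $c=n$. Since $\prod_j\eps_j$ determines
$\sum_j\eps_j$ modulo $4$, compatible permutations in type $\tld D/D$ satisfy
\begin{equation}\label{e:spinends}
\sigma^\pm_x(c)\equiv\sigma^\pm_w(c)\pmod4\qquad\text{for }c\in\{0,n\}.
\end{equation}

\section{Core partitions}\label{s:cores}

\subsection{Definitions}

The {\bf core} $\lam=\Fc(w)$ is the partition whose $k$-th part is the number
of gaps smaller than the $k$-th largest bead of $\Fa(w)$. Equivalently, this
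bead is $\lam_k-k+\half$. This is the symmetric $(2n)$-core of \cite{HJ}. The
box in row $k$ and column $j$ lies on {\bf diagonal} $j-k$. If $d_c(\lam)$
denotes the number of boxes on diagonal $c$, then
\begin{equation}\label{e:profile}
h_w(c)=c+2\,\#\{\text{beads}>c\}=|c|+2d_c(\lam).
\end{equation}
Indeed, the first two expressions agree at $0$ and have the same steps. The
last two agree for $c\ge0$, and hence everywhere by symmetry. So $h_w$ is the
familiar boundary of $\lam$, drawn with the diagonals vertical.

A {\bf fork diagonal} is an integer $m>0$ with $\res(m)\in F$.

\begin{definition}\label{d:order}
For compatible mirrored permutations $x$ and $w$, write $x\preceq w$ if the
following {\bf containment}, {\bf parity} and {\bf spin} conditions hold.
\begin{itemize}
\item[(C)] $h_x(c)\le h_w(c)$ for all $c\in\Z$.
\item[(P)] $h_x(m-r)<h_w(m+r)$ for $1\le r\le n$, whenever $m$ is a fork
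diagonal with $h_w(m)-h_x(m)\equiv2\pmod4$.
\item[(S)] In type $\tld D/D$ only: $\sigma^\pm_x(c)\le\sigma^\pm_w(c)$ for
$0\le c\le n$ and both signs.
\end{itemize}
The {\bf residue} of one of these inequalities is $\res(c)$ in (C) and (S), and
is $\res(m+r)=\res(m-r)$ in (P). Write $x\preceq_iw$ if all of the
inequalities of residue other than $i$ hold.
\end{definition}

\begin{remark}\label{r:meaning}
The conditions depend only on $\mu=\Fc(x)$ and $\lam=\Fc(w)$, and (C) says that
$\mu\subseteq\lam$. Given (C), the Mirror Lemma shows that $h_x(m+r)$ and
$h_w(m-r)$ both lie in the interval $[h_x(m-r),h_w(m+r)]$. So if (P) fails at
$(m,r)$, then these four values are equal, and by the Mirror Lemma again both
profiles are symmetric about $m$ on $[m-r,m+r]$.

In terms of diagrams, (P) therefore says that a connected component of
$\lam/\mu$ must have an even number of boxes if it is symmetric about a fork
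diagonal and meets fewer than $2n$ diagonals.
\end{remark}

\subsection{Bruhat order}

The induction rests on two properties of $\preceq$. In both, $x$ and $w$ are
compatible mirrored permutations.

\begin{lemma}\label{l:local}
Let $i\notin F$. If $h_x$ has no peak of residue $i$, or $h_w$ has no valley
of residue $i$, then $x\preceq w$ if and only if $x\preceq_iw$.
\end{lemma}

\begin{lemma}\label{l:fork}
Let $f\in F$. Then $x\preceq w$ if and only if $t_fx\preceq t_fw$.
\end{lemma}

In type $\tld C/C$ there is nothing left to prove: Lemma~\ref{l:local} is the
Path Lemma, since adjacent integers have different residues, and
Lemma~\ref{l:fork} is vacuous. The other types are treated in
Section~\ref{s:proofs}.

\begin{theorem}\label{t:main}
Let $x,w\in\tld W/W$, in any of the four types. Then $x\le w$ in Bruhat order
if and only if $x\preceq w$.
\end{theorem}
\begin{proof}
We use induction on the length of $w$. Suppose first that $w=e$. Clearly
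$e\preceq e$. If $x\ne e$, then $xs_0<x$, so Theorem~\ref{t:standard}(a)
applied to $x^{-1}$ gives $p<0<q$ with $x(p)>x(q)$. Hence $\Fa(x)\ne\Fa(e)$, so
$h_x(0)>0=h_e(0)$ and $x\not\preceq e$.

Now choose a generator $s=\tau t_i\tau$ with $sw<w$. Put $w'=sw$ and
$x'=\min(x,sx)$; both lie in $\tld W/W$ by Theorem~\ref{t:standard}(c). By
Lemma~\ref{l:descent}, $h_{\tau w}$ has no valley of residue $i$ and
$h_{\tau x'}$ has no peak of residue $i$. So Lemmas~\ref{l:fork} and
\ref{l:local} give
\[
x\preceq w\iff\tau x\preceq_i\tau w,
\qquad
x'\preceq w'\iff\tau x'\preceq_i\tau w'.
\]
We have $\tau w'=t_i\tau w$ and $\tau x'\in\{\tau x,t_i\tau x\}$. By
Section~\ref{s:action} and \eqref{e:spinaction}, $t_i$ changes none of the
values that occur in the definition of $\preceq_i$, so the two right-hand sides
are equivalent. Finally, $x'\preceq w'$ is equivalent to $x'\le w'$ by
induction, and hence to $x\le w$ by Theorem~\ref{t:standard}(b).
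\end{proof}

\subsection{The containment order of Hanusa and Jones}

For each integer $m$ with $\res(m)\in F$, call the union of the diagonals
$m-1$, $m$ and $m+1$ a {\bf band}. These are the escalators and descalators
that \cite{HJ} assigns to the given type. By \cite[Definition 5.10]{HJ}, the
relation $\lam\unrhd\mu$ has two requirements. Every box of $\mu$ outside the
bands must belong to $\lam$. Also, if a row has $\alpha$ boxes of $\mu$ and
$\beta$ boxes of $\lam$ in a band with $m\ge0$, then $\alpha\le\beta$ and
$(\alpha,\beta)\ne(1,2)$. Since the partitions are symmetric, this says that
$\mu\subseteq\lam$ and that the pair $(1,2)$ never occurs.

\begin{corollary}\label{c:HJ}
Let $x,w\in\tld W/W$. In every type, $x\le w$ implies $\Fc(w)\unrhd\Fc(x)$. In
type $\tld C/C$, the converse also holds.
\end{corollary}
\begin{proof}
In type $\tld C/C$ there are no bands, so $\unrhd$ is condition (C). In
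general, suppose that $x\le w$ and that the pair $(1,2)$ occurs in row $k$ of
the band about $m\ge0$. If $(k,m)=(1,0)$, then $\Fc(x)$ is a single box, and
$x$ is not compatible with $e$. Otherwise, the $k$-th largest beads of $x$ and
$w$ are $m-\half$ and $m+\half$. Then \eqref{e:profile} gives
$h_w(m)-h_x(m)=2$ and $h_x(m-1)=h_w(m+1)$. This contradicts compatibility if
$m=0$, and (P) if $m>0$.
\end{proof}

Only the case $r=1$ of (P) was used here. The following examples violate the
case $r=2$, but we verify them without appealing to Theorem~\ref{t:main}.

\begin{proposition}\label{p:false}
Each pair in Table~\ref{t:false} consists of elements of $\tld W/W$ with
$\Fc(w)\unrhd\Fc(x)$ and $x\not\le w$.
\end{proposition}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|}
\hline
Type & Element & Coordinates & Core\\
\hline
$\tld B_3/D_3$ & $x=s_1s_0s_2s_1s_0$ & $(0,1,1)$ & $(3,3,2)$\\
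 & $w=s_2s_1s_0s_3s_1s_0$ & $(0,-1,1)$ & $(5,4,2,2,1)$\\
\hline
$\tld D_4/D_4$ & $x=s_2s_3s_1s_2s_0$ & $(0,0,1,1)$ & $(4,4,2,2)$\\
 & $w=s_3s_2s_4s_1s_2s_0$ & $(0,0,-1,1)$ & $(6,5,2,2,2,1)$\\
\hline
$\tld B_3/B_3$ & $x=s_2s_3s_2s_1s_2s_3s_2s_0$ & $(-1,-1,0)$ & $(6,6,2,2,2,2)$\\
 & $w=s_1s_2s_3s_0s_2s_1s_3s_2s_0$ & $(-1,2,1)$ & $(8,7,5,5,4,2,2,1)$\\
\hline
\end{tabular}
\medskip
\caption{Counterexamples to the converse of Corollary~\ref{c:HJ}}\label{t:false}
\end{table}

\begin{proof}
When a word in the table is read from right to left, each letter moves some
bead into a larger gap. Since $W$ fixes $\Fa(e)$, parts (a) and (c) of
Theorem~\ref{t:standard} show that the words are reduced and lie in
$\tld W/W$.

In each case $\Fc(x)\subseteq\Fc(w)$. The first row of $\Fc(x)$ has one box in
the band about the first fork diagonal, where $\Fc(w)$ has three. In the last
two cases, the third row of $\Fc(x)$ has one box in the band about $0$, where
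$\Fc(w)$ has one and three boxes, respectively. There is no other occurrence
of $\alpha=1$, so $\Fc(w)\unrhd\Fc(x)$.

The lengths of $x$ and $w$ differ by $1$. So if $x\le w$, then $wx^{-1}$ is a
reflection, and by \eqref{e:gen} it is conjugate to some $t_i$ with
$i\notin F$. The $t_j$ act on coordinates by signed permutations and
translations. Hence such a conjugate changes just two coordinates, by equal
absolute amounts, if $0<i<n$. It changes just one coordinate if $i=0$ or $i=n$,
by an odd or an even amount, respectively. The differences $a(w)-a(x)$ are
$(0,-2,0)$, $(0,0,-2,0)$ and $(0,3,1)$. The first two would require $i=n$,
which is a fork in those types, and the third fits no case.
\end{proof}

\begin{example}
For the first pair in Table~\ref{t:false}, the profiles on $0,\dots,6$ are
\[
h_x=(4,5,4,3,4,5,6),\qquad h_w=(4,5,6,5,6,5,6).
\]
Here $h_w(3)-h_x(3)=2$ and $h_x(1)=h_w(5)$, so (P) fails at $(m,r)=(3,2)$; see
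Figure~\ref{f:skew}. The example also locates the gap in \cite{HJ}. The
descent $s_2$ takes $\Fc(w)$ to $(4,3,2,1)$ and fixes $\Fc(x)=(3,3,2)$. The
pair $(1,2)$ now occurs in the first row, so the inductive step does not
preserve $\unrhd$.
\end{example}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.45]
\foreach \i/\j in {1/4,1/5,2/4,4/1,4/2,5/1}
  {\fill[gray!35] (\j-1,1-\i) rectangle (\j,-\i);}
\foreach \i/\len in {1/5,2/4,3/2,4/2,5/1}
  {\foreach \j in {1,...,\len} {\draw (\j-1,1-\i) rectangle (\j,-\i);}}
\draw[dashed,thick] (2.5,0.5) -- (5.5,-2.5);
\end{tikzpicture}
\caption{The skew shape $(5,4,2,2,1)/(3,3,2)$ has a component of three boxes
that is symmetric about the fork diagonal $3$.}\label{f:skew}
\end{figure}

\begin{example}
Condition (S) cannot be omitted. In $\tld D_4/D_4$, take the root lattice
points $a(x)=(2,2,2,0)$ and $a(w)=(2,2,2,2)$. The positive beads of $w$ are
those of $x$ together with $\frac72$ and $\frac{23}2$. So $h_w(c)>h_x(c)$ for
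$|c|\le11$, with equality elsewhere, and (C) and (P) hold by
Remark~\ref{r:meaning}. However, $\sigma^-_x(0)=12>8=\sigma^-_w(0)$.
\end{example}

\section{Proofs}\label{s:proofs}

\subsection{Inequalities of one residue}

\begin{proof}[Proof of Lemma~\ref{l:local}]
Assume that $x\preceq_iw$. We derive the inequalities of residue $i$. For (C),
they follow from the Path Lemma.

\smallskip
{\bf Condition (P).} Let $m$ be as in (P), and let $1\le r\le n$ with
$\res(m+r)=i$. We apply the Path Lemma at $r$ to $\varphi(k)=h_x(m-k)$ and
$\psi(k)=h_w(m+k)$. It suffices to know that $\varphi<\psi$ at $r\pm1$. For a
neighbor in $[1,n]$, this is assumed. At $0$, it follows from (C) because
$h_x(m)\ne h_w(m)$. If $r=n$, then the Mirror Lemma at $m-n\ge0$ and at $m+n$
gives
\[
\varphi(n+1)\le\varphi(n-1)<\psi(n-1)\le\psi(n+1).
\]

\smallskip
{\bf Condition (S).} Here $0<i<n$. Fix a sign and drop it from the notation.
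We claim that the spin path $\sigma$ of any mirrored permutation has no peak at
$i$ if $a_i>a_{i+1}$, and has no valley at $i$ if $a_i\le a_{i+1}$.

Write $y=y(i)$. Passing to $c=i-1$ adds $1$ to $y_i=2a_i-1$, while passing to
$c=i+1$ subtracts $1$ from $y_{i+1}=2a_{i+1}$. By parity, one of these two
entries, say $y_j$, has strictly larger absolute value than the other. Every
maximizing $\eps$ has $\eps_jy_j>0$, since otherwise negating both $\eps_i$ and
$\eps_{i+1}$ would increase the sum. Pass to the neighbor of $i$ at which $y_j$
changes. If $a_i>a_{i+1}$, then $y_i>y_{i+1}$, so $y_j$ moves away from $0$ and
$\sigma$ rises. If $a_i\le a_{i+1}$, then $y_i<y_{i+1}$, so $y_j$ moves toward
$0$. The maximal sums then fall by $1$, and the other sums were at least $2$
smaller, so $\sigma$ falls. This proves the claim.

The hypothesis of the lemma gives $a_i(x)\ge a_{i+1}(x)$ or
$a_i(w)\le a_{i+1}(w)$. So the Path Lemma yields
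$\sigma_x(i)\le\sigma_w(i)$, unless $a_i(x)=a_{i+1}(x)$ and $\sigma_x$ has a
peak at $i$. In that case, evaluate $y^x$ and $y^w$ at $i$. Because of the
peak, a maximizing $\eps$ for $x$ has $\eps_i=-1$ and $\eps_{i+1}=1$, so these
two terms of the sum contribute $1$ in total. Let $z=\min_j|y^w_j|$, and choose
$k\in\Z$ with $\{|2k|,|2k+1|\}=\{z,z+1\}$. By parity,
$|y^w_j|\ge|2k+\delta_j(i)|$ for all $j$. Lemma~\ref{l:formula} and (C) now
give
\begin{align*}
\sigma_x(i)+2z&\le\sum_{j\ne i,i+1}|y^x_j|+z+(z+1)\le h_x(i+2nk)\\
&\le h_w(i+2nk)=\sum_j|y^w_j|\le\sigma_w(i)+2z.\qedhere
\end{align*}
\end{proof}

\subsection{The symmetry of a fork}

\begin{proof}[Proof of Lemma~\ref{l:fork}]
Since $t_f$ is an involution, it suffices to assume that $x\preceq w$ and to
check the conditions for the compatible pair $x'=t_fx$, $w'=t_fw$.

\smallskip
{\bf Condition (C).} Suppose that $h_{x'}(m)>h_{w'}(m)$. Then $\res(m)=f$, and
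we may take $m\ge0$. The difference is even, so equality holds throughout
\[
h_{x'}(m)-1\le h_x(m\pm1)\le h_w(m\pm1)\le h_{w'}(m)+1.
\]
Thus $h_{x'}$ has a peak at $m$ and $h_{w'}$ has a valley. Applying $t_f$, we
find $h_w(m)-h_x(m)=2$, while $h_x(m-1)=h_w(m+1)$. This contradicts
compatibility if $m=0$, and (P) if $m>0$.

\smallskip
{\bf Condition (S).} By \eqref{e:spinaction}, the difference
$\sigma^\pm_{w'}-\sigma^\pm_{x'}$ is nonnegative away from $f$. At $f$ it is
therefore at least $-2$, and it is divisible by $4$ by \eqref{e:spinends}.
Hence it is nonnegative there as well.

\smallskip
{\bf Condition (P).} Suppose that this fails for $x',w'$ at $(m,r)$. By
Remark~\ref{r:meaning}, the four values $h_{x'}(m\pm r)$, $h_{w'}(m\pm r)$ are
equal, and each profile has a peak or a valley at $m$. So $t_f$ changes both
values at $m$ by $\pm2$, or changes neither, and
$h_w(m)-h_x(m)\equiv2\pmod4$. If $\res(m+r)\ne f$, then the values at $m\pm r$
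are unchanged and (P) fails for $x,w$, a contradiction.

Otherwise $m$ and $m+r$ are both fork diagonals, so $r=n$ and the type is
$\tld D/D$. Write $m=ln$, and let $u$ be either $x'$ or $w'$. For $k\ge0$,
Lemma~\ref{l:formula} reads
\[
h_u(kn)=\sum_j\max\big(|y^u_j(\res(kn))|,\ k\big).
\]
So $h_u(m-n)=h_u(m+n)$ forces $|y^u_j(\res(m+n))|\ge l+1$ for every $j$, and
then $|y^u_j(\res(m))|\ge l$. It follows that
\[
h_u(m+n)=h_u(\res(m+n))\qquad\text{and}\qquad h_u(m)=h_u(\res(m)).
\]
If $\res(m)=0$, the second equation and compatibility give
$h_{x'}(m)\equiv h_{w'}(m)\pmod4$, contrary to the choice of $m$.

If $\res(m)=n$, then no coordinate of $x'$ or $w'$ is zero, and the first
equation gives $h_{x'}(0)=h_{w'}(0)$. Use the spin paths whose sign is that of
$\prod_ja_j(x')$. By (S),
\[
\sigma_{w'}(0)\ge\sigma_{x'}(0)=h_{x'}(0)=h_{w'}(0)=\sum_j|2a_j(w')|,
\]
so $\prod_ja_j(w')$ has the same sign. Since $2a_j-1$ has the sign of $a_j$, we
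obtain $h_u(m)=h_u(n)=\sigma_u(n)$ for both choices of $u$. By
\eqref{e:spinends}, we again have $h_{x'}(m)\equiv h_{w'}(m)\pmod4$, a
contradiction.
\end{proof}

\section{Future work}\label{s:future}

Conditions (C) and (P) can be read directly from the skew shape, whereas (S) is
most easily computed from coordinates. It would be useful to have an equally
visual form of (S).

One may also ask for analogues of Theorem~\ref{t:main} for the other maximal
parabolic quotients of $\tld B_n$ and $\tld D_n$. By Deodhar's criterion
\cite{Deo}, these would describe Bruhat order on the whole group in terms of
paths.

\end{document}
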